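\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\D}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\load}{load}

\title{A Brooks-type theorem for $t$-tone colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\it $t$-tone coloring} of a graph $G$ gives each vertex a set of $t$ colors so that vertices at distance $d$ have fewer than $d$ colors in common. The least number of colors in such a coloring is denoted $\tau_t(G)$. Bickle and Phillips conjectured that $\tau_2(G)\le 2\D(G)+2$, and that for $\D(G)\ge3$ equality requires a clique on $\D(G)+1$ vertices. Cranston, Kim, and Kinnersley proved the general bounds $\tau_2(G)\le\lceil(2+\sqrt2)\D(G)\rceil$ and $\tau_t(G)\le(t^2+t)\D(G)$.

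We prove both parts of the conjecture for all sufficiently large maximum degree. More generally, for every $t\ge 2$ and all $\D$ large in terms of $t$, every graph $G$ with maximum degree $\D$ and no $K_{\D+1}$ satisfies $\tau_t(G)\le t(\D+1)-1$. This bound is attained by $K_{\D+1}$ minus an edge.
\end{abstract}

\section{Introduction and main results}

We consider finite simple graphs. For a vertex $v$ of a graph $G$, we write $N_d(v)$ for the set of vertices at distance exactly $d$ from $v$, and we put $N(v)=N_1(v)$ and $N[v]=N(v)\cup\{v\}$. The maximum degree of $G$ is $\D(G)$, and $[k]=\{1,\ldots,k\}$. Coloring greedily shows that $\D(G)+1$ colors suffice for a proper coloring. Brooks~\cite{Brooks} proved that if $\D(G)\ge3$, then one color can be saved unless $G$ contains $K_{\D(G)+1}$. We prove a theorem of the same shape for a coloring that also restricts vertices at larger distances.

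A {\it $t$-tone $k$-coloring} of $G$ assigns a $t$-element subset $\vp(v)$ of $[k]$ to each vertex $v$ so that $|\vp(u)\cap\vp(v)|<d$ whenever $u$ and $v$ are at distance $d\ge1$. The {\it $t$-tone chromatic number} $\tau_t(G)$ is the least $k$ for which there is one. Thus $\tau_1$ is the chromatic number. A $2$-tone coloring is a proper coloring of the square of $G$ by pairs of colors in which adjacent vertices get disjoint pairs. The notion was proposed by Chartrand and developed by Bickle and Phillips~\cite{BP}. It has since been studied for random graphs~\cite{BBDF}, for classes of sparse graphs~\cite{CL,AT}, and for line graphs~\cite{AB}.

Clearly $\tau_t(K_{\D+1})=t(\D+1)$. Bickle and Phillips conjectured that for $t=2$ no graph is worse, although a vertex may have almost $\D^2$ vertices at distance $2$; see also~\cite{CKK}.

\begin{conjecture}[\cite{BP}]\label{conj}
Every graph $G$ with maximum degree $\D$ satisfies $\tau_2(G)\le 2\D+2$. If $\D\ge3$, then equality holds only if $G$ contains $K_{\D+1}$.
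\end{conjecture}

They proved that $\tau_2(G)\le\D^2+\D$. Cranston, Kim, and Kinnersley~\cite{CKK} confirmed the inequality in Conjecture~\ref{conj} for $\D\le3$. They also showed that every graph with $\D\geq 1$ satisfies
\[\tau_2(G)\le\lceil(2+\sqrt2)\D\rceil\qquad\text{and}\qquad\tau_t(G)\le(t^2+t)\D.\]
To our knowledge, these are the best general bounds to date. Our main result gives the exact answer for every $t$ once the maximum degree is large.

\begin{theorem}\label{thm:main}
For every $t\ge2$ there is an integer $\D_t\ge3$ with the following property. If $\D\ge\D_t$ and $G$ is a graph with $\D(G)\le\D$ that does not contain $K_{\D+1}$, then $\tau_t(G)\le t(\D+1)-1$.
\end{theorem}

The bound is tight. In $K_{\D+1}$ minus an edge, only the two nonadjacent vertices may share a color, and they may share only one, so $t(\D+1)-1$ colors are needed. Also, $\D_t$ cannot be independent of $t$. Indeed, a connected graph on $n$ vertices needs at least $tn-n^3$ colors, and this exceeds $t(\D+1)$ when $n>\D+1$ and $t$ is large.

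\begin{corollary}\label{cor:conj}
Let $t\ge2$, and let $G$ be a graph with maximum degree $\D$.
\begin{enumerate}[(i)]
\item If $\D\ge\D_t$, then $\tau_t(G)\le t(\D+1)$, with equality if and only if $G$ contains $K_{\D+1}$. In particular, Conjecture~\ref{conj} holds for $\D\ge\D_2$.
\item For every $\D$, we have $\tau_t(G)\le t\D+C_t$, where $C_t$ depends only on $t$.
\end{enumerate}
\end{corollary}

The constant $\D_2$ given by our proof is very large, and we do not settle Conjecture~\ref{conj} for $\D<\D_2$.

Al Bazzal~\cite{AB} recently studied the edge version, that is, $\tau_t$ of the line graph $L(G)$, and proved $\tau_2(L(G))\le 6\D(G)-4$ for $\D(G)\ge2$. For large degrees we improve this to $4\D(G)-3$.

\begin{corollary}\label{cor:line}
If $t\ge2$ and $\D(G)\ge\D_t$, then $\tau_t(L(G))\le t(2\D(G)-1)-1$.
\end{corollary}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the corollaries in Section~\ref{sec:cor}. The plan has a loose parallel in the work of Cho, Choi, Kwon, and Park~\cite{CCKP} on proper conflict-free and odd colorings. They construct a vertex ordering along which a nearly greedy algorithm succeeds, and keep a small structured set for the end. In \cite[Lemma~3.1]{CCKP} this set is a clique, which is colored by comparing the number of its colorings with the number of bad ones.

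Our ordering also has a greedy part and a structured end. Along the greedy part each vertex proposes a random legal set of colors, with one color from each of $t$ palettes of size $\D$. A few vertices are postponed. They later take all $t$ colors from one palette, so they share at most one color with each vertex colored before. The ordering ends with the near-cliques of $G$, where the count of bad colorings is carried out by switchings.

The probabilistic ingredients have well-known origins. The decomposition into near-cliques, and the idea of letting nonadjacent vertices in them share a color, are due to Reed~\cite{Reed}. Coloring in random rounds with equalizing coin flips is the semi-random method~\cite{MR}. The switching argument adapts that of Erd\H{o}s and Spencer~\cite{ES} for Latin transversals. Havet, Reed, and Sereni~\cite{HRS} used a similar division into sparse and dense parts for $L(2,1)$-labelings.

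\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $t\ge2$, let $\D$ be sufficiently large, and put $k=t(\D+1)-1$. Let $G$ be as in the theorem, with vertex set $V$. We may assume that $G$ is $\D$-regular. Otherwise, take two copies of $G$, join each vertex of degree less than $\D$ to its twin, and repeat. The new edges lie in no triangle, and a $t$-tone coloring of a graph restricts to one of any subgraph.

A {\it label} is a $t$-subset of $[k]$. Labels at two distinct vertices at distance $d$ {\it conflict} if they share at least $d$ colors. All distances are measured in $G$. We use the constants
\[\gamma=\frac1{128t(2t^3)^t},\qquad \alpha=\frac1{t\,2^{t+10}},\qquad J=\left\lceil\frac{5t+21}{\alpha}\right\rceil\]
and the parameters
\[\ep=\D^{-\alpha},\qquad \delta=\ep^{2t},\qquad R=10\left\lceil\delta^{-2^{t+1}}\right\rceil.\]
Note that $\delta^{-2^{t+1}}=\D^{1/256}$ and $R\le\D^{1/200}$. Asymptotic notation refers to $\D\to\infty$ with $t$ fixed, and is uniform in $G$.

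We need the lopsided local lemma in the following standard form.

\begin{lemma}[\cite{ES}]\label{lem:lll}
Let $\mathcal E$ be a finite family of events. Suppose that each $E\in\mathcal E$ has a number $p(E)$ and a subfamily $\Gamma(E)\ni E$ such that $\sum_{F\in\Gamma(E)}p(F)\le1/4$ and
\[\PP\Big(E\cap\bigcap_{F\in\mathcal F}\overline F\Big)\le p(E)\,\PP\Big(\bigcap_{F\in\mathcal F}\overline F\Big)\qquad\text{for all }\mathcal F\subseteq\mathcal E\setminus\Gamma(E).\]
Then with positive probability no event of $\mathcal E$ occurs.
\end{lemma}

In Subsections~\ref{sub:order} and~\ref{sub:sparse} we apply it to independent random variables, each located at a vertex. Every bad event there is associated with a vertex and is determined by the variables within distance $2t+8$ of it. At most $\D^{t+2}$ events are associated with any one vertex. Hence each event shares variables with at most $\D^{5t+20}$ events, and it suffices to check that each has probability at most $\D^{-5t-21}$. We call such an event {\it unlikely}.

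\begin{lemma}\label{lem:conc}
Let $y>0$.
\begin{enumerate}[(i)]
\item If $X$ is a sum of independent random variables $X_i\in[0,c_i]$, then $\PP(|X-\EE X|\ge y)\le2\exp(-2y^2/\sum c_i^2)$.
\item Let $C_1,C_2,\ldots$ be finitely many independent random subsets of a set with at most $n$ elements, each of size at most $M$, and let $X=|\bigcup C_i|$. If $y\le n$, then $\PP(|X-\EE X|\ge y)\le2\exp(-y^2/(3Mn))$.
\item Let $X_1,X_2,\ldots\in[0,M]$ be a finite sequence of random variables revealed in order. If the sum of their expectations, each conditioned on the past, is always at most $\mu$, then $\PP(\sum X_i\ge2\mu+y)\le e^{-y/M}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Hoeffding's inequality~\cite{Hoeffding}. In (ii), omitting one $C_i$ decreases $X$ by at most $M$, and these decreases sum to at most $X$. So $Z=X/M$ is self-bounding, and the inequality of Boucheron, Lugosi, and Massart~\cite{BLM} gives $\PP(|Z-\EE Z|\ge s)\le2\exp(-s^2/(2\EE Z+2s/3))$. Take $s=y/M$. For (iii), the inequality $e^x\le1+2x$ on $[0,1]$ gives $\EE\exp(\sum X_i/M)\le e^{2\mu/M}$, and we apply Markov's inequality.
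\end{proof}

\subsection{The vertex ordering}\label{sub:order}

For $Q\subseteq V$, let $e_Q$ be the number of edges leaving $Q$. For adjacent vertices $u$ and $v$, let $Z(u,v)=N(v)\setminus N[u]$. We first separate the near-cliques.

\begin{lemma}\label{lem:clusters}
There is a partition of $V$ into a set $S$ and sets called clusters with the following properties. Here $Q$ is any cluster, and $e(u)=|N(u)\setminus Q|$ for $u\in Q$.
\begin{enumerate}[(i)]
\item Every $v\in S$ satisfies $\sum_{u\in N(v)}|Z(u,v)|>\ep\D^2$.
\item $|Q|=\D+O(\ep\D)$ and $e_Q=O(\ep\D^2)$.
\item Every vertex in $Q$ has at least $(1-\gamma-o(1))\D$ neighbors in $Q$, and every other vertex has at most $(1-\gamma+o(1))\D$.
\item If $u\in Q$ and $2\le d\le t$, then $|N_d(u)|\le(e(u)+O(\ep\D))\D^{d-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $v$ {\it dense} if $e_{N[v]}\le\ep\D^2$. Let $v$ and $v'$ be dense, and let $Y=N[v]\cap N[v']$. Then $|Y|(\D+1-|Y|)\le e_Y\le2\ep\D^2$, so $|Y|\le4\ep\D$ or $|Y|\ge\D+1-4\ep\D$. Choose a maximal family $X_1,X_2,\ldots$ of closed neighborhoods of dense vertices in which any two members share at most $4\ep\D$ vertices. Let $Q_i$ be the set of vertices with at least $(1-\gamma)\D$ neighbors in $X_i$. The sets $Q_i$ are disjoint, and they are our clusters.

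By maximality, every dense vertex lies in a cluster. As $G$ is regular, $e_{N[v]}=\sum_{u\in N(v)}|Z(u,v)|$, so (i) holds. Counting the edges leaving $X_i$ gives $|X_i\setminus Q_i|\le\ep\D/\gamma$ and $|Q_i\setminus X_i|\le\ep\D/(1-\gamma)$. This implies (ii) and (iii). Finally, $|N_2(u)|\le|Q|+e_Q+e(u)\D$ and $|N_d(u)|\le|N_2(u)|\D^{d-2}$, which gives (iv).
\end{proof}

By (ii) and (iii), any two vertices of a cluster are at distance at most $2$. For a cluster $Q$ and a vertex $x\in S$, put
\[m_Q=e_Q/\D\qquad\text{and}\qquad b_Q(x)=|N(x)\cap Q|/\D.\]
Thus $\sum_{x\in S}b_Q(x)\le m_Q=O(\ep\D)$. We say that $x$ is {\it major} for $Q$ if $b_Q(x)>\D^{-1/2}m_Q$, and {\it minor} for $Q$ otherwise. Since $\sum_Qb_Q(x)\le1$,
\begin{equation}\label{eq:major}
\sum_{Q:\ x\text{ is major for }Q}m_Q\le\D^{1/2}.
\end{equation}

Our ordering must spread certain weight functions evenly. A {\it test} is one of the following pairs $(\omega,m)$, where $\omega$ is a function on $V$ that is zero where not specified.
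\begin{enumerate}
\item[(T1)] For $v\in V$ and $d\in[t]$: $\omega=1$ on $N_d(v)$, and $m=\D^d$.
\item[(T2)] For adjacent $u,v$: $\omega=1$ on $Z(u,v)$, and $m=\D$.
\item[(T3)] For $v\in V$: $\omega(u)=|Z(u,v)|$ for $u\in N(v)$, and $m=\D^2$.
\item[(T4)] For a cluster $Q$ with $m_Q>0$: $\omega(x)=b_Q(x)$ for each $x\in S$ that is minor for $Q$, and $m=m_Q$.
\end{enumerate}
Write $\omega(X)=\sum_{x\in X}\omega(x)$. Every test has $\omega(V)\le m$ and $\max\omega\le\D^{-1/2}m$.

\begin{lemma}\label{lem:layers}
There is a partition $V_1,\ldots,V_R$ of $V$ such that every test satisfies $|\omega(V_r)-\omega(V)/R|\le\D^{-1/5}m$ for all $r\in[R]$.
\end{lemma}
\begin{proof}
Put each vertex in a uniformly random part. Since $\sum_x\omega(x)^2\le\D^{-1/2}m^2$, Lemma~\ref{lem:conc}(i) shows that each inequality fails with probability at most $2\exp(-2\D^{1/10})$. Now apply Lemma~\ref{lem:lll}.
\end{proof}

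Fix such a partition, and a linear order of $V$ that lists $V_1,\ldots,V_R$ in turn.

\subsection{Coloring the vertices outside the clusters}\label{sub:sparse}

Given labels $\vp(x)$ for $x\in S$, a cluster $Q$, and a color $c$, let
\[\load_Q(c)=\sum_{x\in S,\ c\in\vp(x)}b_Q(x).\]
At most $\load_Q(c)\D$ vertices of $Q$ have a neighbor in $S$ that uses $c$. This subsection proves the following lemma.

\begin{lemma}\label{lem:sparse}
There is an assignment $\vp$ of labels to $S$, with no conflicts, such that every cluster $Q$ satisfies the following.
\begin{enumerate}[(i)]
\item At most $e_Q/(2|Q|)$ colors $c$ have $\load_Q(c)>1-\gamma/3$.
\item For every color $c$ and $2\le d\le t$, there are $o(\D^d)$ pairs $(u,w)$ with $u\in Q$, $w\in S\cap N_d(u)$, and $c\in\vp(w)$.
\end{enumerate}
\end{lemma}

Let $\ell=\lfloor(1-3\delta)R\rfloor$. The procedure has rounds $1,\ldots,\ell$ and a final round. In round $r$, each vertex of $V_r$ proposes one label. In the final round, each vertex of $S$ that is still unlabeled proposes $J$ labels. Within a round, proposals are made according to our linear order. Vertices in clusters also make proposals in rounds $1,\ldots,\ell$, but only to keep the counts uniform; they are not labeled in this subsection.

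A color $c$ becomes {\it saturated} for a cluster $Q$ once the sum of $b_Q(x)$, over all proposals that contain $c$ and have been made so far by vertices $x\in S$, reaches $\gamma/4$. Each vertex makes at most $J+1$ proposals, so at any time $O(m_Q)$ colors are saturated for $Q$. A proposal of $x\in S$ is {\it rejected} if
\begin{itemize}
\item it conflicts with an earlier proposal made by another vertex in the same round, or
\item it contains a color that is already saturated for a cluster for which $x$ is major.
\end{itemize}
By \eqref{eq:major}, the second rule concerns $O(\D^{1/2})$ colors at any time. Each $x\in S$ receives as its label its first proposal that is not rejected.

Each proposal by a vertex $x\in S$ that is minor for $Q$ adds $b_Q(x)$ to the {\it excess} of $Q$, once for each of its colors that is already saturated for $Q$. Initially the excess is zero.

We now describe how proposals are chosen in rounds $1,\ldots,\ell$. Fix disjoint palettes $A_1,\ldots,A_t\subseteq[k]$, each of size $\D$. A subset of their union is {\it transversal} if it has at most one color in each palette. For $0\le r\le\ell$ put
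\[a_r=1-(1+\delta)r/R,\qquad\text{so that } a_r\ge\delta.\]
For $r\in[\ell]$ put $\theta_r=1-a_r/a_{r-1}=(1+\delta)/(Ra_{r-1})$.

At each vertex $v\in V$, some nonempty transversal sets will be declared {\it dead}. Initially none is dead, and dead sets stay dead. A transversal label is {\it available} at $v$ if none of its subsets is dead at $v$. Round $r$ has two steps.
\begin{enumerate}
\item Each $w\in V_r$ independently chooses its proposal $P_w$ uniformly among the labels available at $w$. A nonempty transversal set $B$ is {\it hit} at $v$ if $B\subseteq P_w$ for some $w\in V_r\cap N_{|B|}(v)$.
\item For each vertex $v$ and each nonempty transversal set $B$, we flip an independent coin. The set $B$ is {\it killed} at $v$ if it is hit at $v$ or the coin shows heads. The coin is biased so that this has probability exactly $\theta_r$. Killed sets become dead.
\end{enumerate}
We verify in \eqref{eq:hit} that $B$ is hit with probability at most $\theta_r$, so that such a coin exists. By construction, proposals from two different rounds among $1,\ldots,\ell$ never conflict.

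We track the following quantities after round $r$. For a transversal set $B$, possibly empty, let $\ext_r(v,B)$ be the number of transversal labels $P\supseteq B$ such that every subset of $P$ that is dead at $v$ is contained in $B$. Let $U_r(v)$ be the set of colors in $A_1$ that have been proposed by a neighbor of $v$. For adjacent $u$ and $v$, let $Y_r(u,v)$ be the number of colors $c\in U_r(v)$ such that $\{c\}$ is not dead at $u$. With $\zeta_r=(r+1)\D^{-1/6}=o(\delta)$, we maintain three invariants.
\begin{enumerate}
\item[(I1)] For every $v$ and every transversal set $B$ of size $j\geq 0$, the ratio of $\ext_r(v,B)$ to $\D^{t-j}a_r^{2^t-2^j}$ lies in $[1-\zeta_r,1+\zeta_r]$.
\item[(I2)] For every $v$, every $s\in[R]$, and every transversal set $B$ of size $d\ge1$, the number of $w\in N_d(v)\cap V_s$ at which no proper subset of $B$ is dead is at most $(1+\zeta_r)\D^da_r^{2^d-2}/R$.
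\item[(I3)] If $r\le R/5$, then for all adjacent $u$ and $v$,
\[\frac{Y_r(u,v)}{a_r}\ge\frac14\sum_{s\le\min\{r,R/10\}}|Z(u,v)\cap V_s|-r\D^{3/4}.\]
\end{enumerate}
They hold for $r=0$; for (I2) this follows from Lemma~\ref{lem:layers}.

\begin{claim}\label{cl:round}
Let $r\in[\ell]$, and suppose that (I1)--(I3) hold after round $r-1$. Then round $r$ is well defined, and it has an outcome for which (I1)--(I3) and the following statements hold.
\begin{enumerate}
\item[(R1)] For every test, the vertices rejected in this round have total weight at most $2\delta\omega(V_r)+\D^{-1/5}m$.
\item[(R2)] The excess of each cluster $Q$ with $m_Q>0$ grows by at most $O(\ep)\omega(V_r)/a_{r-1}+\D^{-1/5}m_Q$, where $\omega$ is its test (T4).
\item[(R3)] For all $v$, $d\in[t]$, and $c\in[k]$, at most $4|N_d(v)\cap V_r|/(a_{r-1}\D)+\D^{1/2}$ vertices $w\in N_d(v)\cap V_r$ have $c\in P_w$.
\item[(R4)] If $R/10<r\le R/5$ and $v\in S$, then at least $\ep\D/(100R)$ vertices $u\in N(v)\cap V_r$ have $P_u\cap U_{r-1}(v)\ne\emptyset$.
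\end{enumerate}
\end{claim}

\begin{proof}
Write $a=a_{r-1}$. By (I1), every vertex has an available label. Let $\pi_w(B)$ be the proportion of the labels available at $w$ that contain $B$. It is zero if some subset of $B$ is dead at $w$. Otherwise, for a transversal set $B$ of size $j$, (I1) gives
\begin{equation}\label{eq:pi}
\pi_w(B)=\frac{\ext_{r-1}(w,B)}{\ext_{r-1}(w,\emptyset)}=(1+o(\delta))\D^{-j}a^{1-2^j}.
\end{equation}
Combining this with (I2), for $|B|=d\ge1$ we obtain
\begin{equation}\label{eq:hit}
\sum_{w\in N_d(v)\cap V_r}\pi_w(B)\le\frac{1+o(\delta)}{Ra}\le\theta_r.
\end{equation}
So the round is well defined.

Next we show that different sets are killed almost independently. If $\mathcal B$ is a family of nonempty subsets of one transversal label, then
\begin{equation}\label{eq:joint}
\PP(\text{no member of $\mathcal B$ is killed at $v$})=(1+O(\D^{-1/2}))(a_r/a)^{|\mathcal B|}.
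\end{equation}
Indeed, let $w\in N_d(v)\cap V_r$, and let $\mathcal B_d$ consist of the members of $\mathcal B$ of size $d$. The union of two distinct members of $\mathcal B_d$ has size at least $d+1$. By \eqref{eq:pi} and the Bonferroni inequalities, the probability that $P_w$ contains no member of $\mathcal B_d$ is
\[\big(1+O(\D^{-d-1}\delta^{-2^{t+1}})\big)\prod_{B\in\mathcal B_d}(1-\pi_w(B)).\]
There are at most $\D^d$ such $w$ for each $d\in[t]$. Multiplying over all of them and over the coins gives \eqref{eq:joint}.

By Lemma~\ref{lem:lll}, it now suffices to show that each individual statement is unlikely to fail.

\smallskip\noindent{\bf (I1).} The case $j=t$ is trivial, so let $j<t$. A label counted by $\ext_{r-1}(v,B)$ remains counted if and only if none of its $2^t-2^j$ subsets not contained in $B$ is killed at $v$. By \eqref{eq:joint},
\[\EE\ext_r(v,B)=(1+O(\D^{-1/2}))(a_r/a)^{2^t-2^j}\ext_{r-1}(v,B).\]
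A set not contained in $B$ lies in at most $\D^{t-j-1}$ transversal labels containing $B$. So each proposal or coin removes at most $2^t\D^{t-j-1}$ labels from the count. By Lemma~\ref{lem:conc}(ii), a deviation of $\D^{t-j-1/3}$ from the mean is unlikely. Otherwise the relative error grows by at most $O(\D^{-1/2})+\D^{-1/3}\delta^{-2^t}\le\D^{-1/6}$.

\smallskip\noindent{\bf (I2).} By \eqref{eq:joint}, each counted vertex remains counted with probability $(1+O(\D^{-1/2}))(a_r/a)^{2^d-2}$. A coin removes at most one vertex from the count. A proposal $P_x$ removes only vertices within distance $d-1$ of $x$, and there are at most $2\D^{d-1}$ of these. By Lemma~\ref{lem:conc}(ii), a deviation of $\D^{d-1/3}$ is unlikely. Otherwise the relative error grows by at most $O(\D^{-1/2})+R\D^{-1/3}\delta^{-2^t}\le\D^{-1/6}$.

\smallskip\noindent{\bf (I3).} Each color counted by $Y_{r-1}(u,v)$ remains counted with probability $a_r/a$. Suppose that $r\le R/10$. Call $c\in A_1$ {\it fresh} if, before this round, $\{c\}$ is not dead at $u$ and $c\notin U_{r-1}(v)$. Since $\sum_{c\in A_1}\pi_u(\{c\})=1$, it follows from \eqref{eq:pi} that at most $0.11\D$ colors of $A_1$ are dead at $u$. Also $|U_{r-1}(v)|\le0.11\D$ by Lemma~\ref{lem:layers}. So by \eqref{eq:pi}, each $w\in V_r$ proposes a fresh color with probability at least $1/2$.

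A fresh color $c$ becomes counted if it is proposed by a vertex of $Z(u,v)\cap V_r$ and $\{c\}$ is not killed at $u$. These two events are independent, because $Z(u,v)$ contains no neighbor of $u$. The first has probability at least $\frac12\sum_{w\in Z(u,v)\cap V_r}\pi_w(\{c\})$, since this sum is at most $1$ by \eqref{eq:hit}. Hence
\[\EE Y_r(u,v)\ge\frac{a_r}{a}\Big(Y_{r-1}(u,v)+\frac14|Z(u,v)\cap V_r|\Big).\]
For $r>R/10$ the same holds without the last term. Now $Y_r(u,v)=|D\cup U_r(v)|-|D|$, where $D$ is the set of colors of $A_1$ that are dead at $u$ after round $r$. Each proposal or coin adds at most one color to each of these two sets. By Lemma~\ref{lem:conc}(ii), a deviation of $2\D^{2/3}$ is unlikely, and $2\D^{2/3}/a_r\le\D^{3/4}$.

\smallskip\noindent{\bf (R1)--(R3).} Reveal the proposals in order. A vertex $x$ has at most $2\D^d/R$ vertices of $V_r$ at distance $d$, and the proposal of each has at most $2^t$ subsets of size $d$. By \eqref{eq:pi}, whatever the earlier proposals are, $P_x$ is rejected with probability
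\[O(\delta^{-2^t}/R)+O(\D^{1/2})/(\delta\D)\le\delta.\]
Each color lies in $P_x$ with probability at most $2/(a\D)$. So if $x$ is minor for $Q$, then its expected contribution to the excess of $Q$ is at most $b_Q(x)\,O(m_Q)/(a\D)=O(\ep)b_Q(x)/a$. Now apply Lemma~\ref{lem:conc}(iii), with $M=t\D^{-1/2}m$ for (R1) and (R2), and with $M=1$ for (R3).

\smallskip\noindent{\bf (R4).} By (I3) and the test (T2), we have $Y_{r-1}(u,v)/a\ge|Z(u,v)|/40-\D^{9/10}$. By \eqref{eq:pi}, a vertex $u\in N(v)\cap V_r$ therefore proposes a color of $U_{r-1}(v)$ with probability at least $|Z(u,v)|/(50\D)-2\D^{-1/10}$. By the test (T3) and Lemma~\ref{lem:clusters}(i), the expected number of such $u$ is at least
\[\frac{\ep\D^2/R-\D^{9/5}}{50\D}-2\D^{9/10}\ge\frac{\ep\D}{60R}.\]
The proposals are independent, so Lemma~\ref{lem:conc}(i) completes the proof.
\end{proof}

Run rounds $1,\ldots,\ell$ with outcomes given by Claim~\ref{cl:round}, and let $W$ be the set of vertices of $S$ that are still unlabeled. Each of them was rejected or lies in a part $V_r$ with $r>\ell$. We have $\sum_{r\le\ell}\theta_r\le\log(1/a_\ell)\le\log\D$. So Lemma~\ref{lem:layers} and (R1) give, for every test,
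\begin{equation}\label{eq:totals}
\omega(W)\le6\delta m\qquad\text{and}\qquad\sum_{r\le\ell}\frac{\omega(V_r)}{a_{r-1}}\le\omega(V)\log\D+\delta m.
\end{equation}

For $x\in W$, let $F(x)=A_1\setminus U_\ell(x)$. Each of the $\D$ neighbors of $x$ has proposed at most one color of $A_1$. By (R4), at least $\ep\D/1000$ of them repeated a color from an earlier round. Hence $|F(x)|\ge\ep\D/1000$.

In the final round, each $x\in W$ proposes $J$ independent uniformly random $t$-subsets of $F(x)$. Such a proposal conflicts with no label assigned earlier. Indeed, it is disjoint from the labels of the neighbors of $x$, and it shares at most one color with any transversal label.

\begin{claim}\label{cl:final}
The final round has an outcome with the following properties.
\begin{enumerate}[(i)]
\item Every vertex of $W$ receives a label.
\item The excess of each cluster $Q$ grows by $O(\delta m_Q)$.
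\item For all $v$, $2\le d\le t$, and $c\in[k]$, the vertices of $N_d(v)$ make $O(\delta\D^{d-1}/\ep)$ proposals containing $c$ in this round.
\end{enumerate}
\end{claim}
\begin{proof}
A proposal contains any given set of $j$ colors with probability at most $(1000t/(\ep\D))^j$. By \eqref{eq:totals}, $|N_d(x)\cap W|\le6\delta\D^d$ for $d\in[t]$. So whatever the earlier proposals are, each proposal is rejected with probability
\[O(\delta\ep^{-t})+O(\D^{1/2})/(\ep\D)\le\ep.\]
Thus all $J$ proposals of $x$ are rejected with probability at most $\ep^J\le\D^{-5t-21}$.

A proposal by a vertex $x$ that is minor for $Q$ adds $b_Q(x)\,O(m_Q)/(\ep\D)=O(b_Q(x))$ to the excess in conditional expectation. By \eqref{eq:totals}, these terms sum to $O(\delta m_Q)$. The count in (iii) has expectation $O(\delta\D^d)/(\ep\D)$. By Lemma~\ref{lem:conc}(iii), failures of (ii) and (iii) are unlikely. Now apply Lemma~\ref{lem:lll}.
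\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
We have labeled all of $S$. Labels from different rounds do not conflict, and the first rejection rule prevents conflicts within a round.

Let $Q$ be a cluster. By (R2), \eqref{eq:totals}, and Claim~\ref{cl:final}(ii), its excess is $o(m_Q)$. Consider a color $c$. The proposals containing $c$ that were made before $c$ was saturated for $Q$ contribute at most $\gamma/4+(1-\gamma+o(1))$ to $\load_Q(c)$, by Lemma~\ref{lem:clusters}(iii). Every later accepted proposal containing $c$ comes from a vertex that is minor for $Q$. So if $\load_Q(c)>1-\gamma/3$, then $c$ accounts for at least $\gamma/4$ of the excess. There are $o(m_Q)$ such colors, which proves (i).

Let $u\in Q$ and $2\le d\le t$. By (R3), \eqref{eq:totals}, and Claim~\ref{cl:final}(iii), the number of $w\in S\cap N_d(u)$ with $c\in\vp(w)$ is
\[O(|N_d(u)|\log\D/\D)+O(\delta\D^{d-1}/\ep).\]
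By Lemma~\ref{lem:clusters}(ii) and (iv), $\sum_{u\in Q}|N_d(u)|=O(\ep\D^{d+1})$. Summing over $u\in Q$ gives $O(\ep\log\D+\delta/\ep)\D^d=o(\D^d)$, which proves (ii).
\end{proof}

\subsection{Coloring the clusters}\label{sub:dense}

Fix $\vp$ as in Lemma~\ref{lem:sparse}. Let $Q$ be a cluster, let $\bar e=e_Q/|Q|$, and let $\bar a$ be the average degree of the complement of $G[Q]$. Since $G$ is regular,
\begin{equation}\label{eq:avg}
\D+1-|Q|=\bar e-\bar a.
\end{equation}
In particular $\bar a=O(\ep\D)$. Since $G$ has no $K_{\D+1}$, the numbers $\bar e$ and $\bar a$ are not both zero.

The complement of $G[Q]$ has maximum degree at most $2\gamma\D$. So if $\bar a>0$, then a maximal matching in it has at least $\bar a|Q|/(8\gamma\D)>t\bar a$ edges. In this case fix a matching $M_Q$ of exactly $\lfloor t\bar a\rfloor+1$ nonadjacent pairs in $Q$. If $\bar a=0$, let $M_Q=\emptyset$.

Give each vertex of $Q$ its own $t$ {\it slots}. Then, for each pair in $M_Q$, identify one slot of the first vertex with one slot of the second. Each slot now has one or two {\it owners}. Let $C_Q$ be the set of colors $c\in[k]$ with $\load_Q(c)\le1-\gamma/3$.

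\begin{claim}\label{cl:enough}
The number of slots of $Q$ is at most $|C_Q|$.
\end{claim}
\begin{proof}
There are $t|Q|-|M_Q|$ slots. By \eqref{eq:avg},
\[k-(t|Q|-|M_Q|)=t(\bar e-\bar a)-1+|M_Q|\ge t\bar e-1,\]
and the inequality is strict if $\bar a>0$. So the left side is an integer greater than $-1$, and it is at least $\bar e$ if $\bar e\ge1$. By Lemma~\ref{lem:sparse}(i), the number of colors outside $C_Q$ is at most $\bar e/2$. This number is zero if $\bar e<1$.
\end{proof}

Add slots without owners until $Q$ has exactly $|C_Q|=(t+o(1))\D$ slots. Call $u\in Q$ {\it plain} if $e(u)\le\sqrt\ep\,\D$ and $u$ is not covered by $M_Q$. All but $o(\D)$ vertices of $Q$ are plain. Call $c\in C_Q$ {\it heavy} if $\load_Q(c)>\gamma$, and {\it light} otherwise. The loads sum to at most $tm_Q$, so there are $O(\ep\D)$ heavy colors.

A color $c\in C_Q$ is {\it allowed} at a slot $\sigma$ of $Q$ unless one of the following holds:
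\begin{itemize}
\item an owner of $\sigma$ has a neighbor $x\in S$ with $c\in\vp(x)$;
\item $c$ is heavy and $\sigma$ has an owner that is not plain.
\end{itemize}
Lemma~\ref{lem:clusters} and the definitions give four estimates.
\begin{enumerate}
\item[(A1)] At every slot, all but at most $3t\gamma\D$ colors of $C_Q$ are allowed.
\item[(A2)] At a slot of a plain vertex, all but $o(\D)$ colors of $C_Q$ are allowed.
\item[(A3)] A light color is allowed at all but at most $t\gamma\D$ slots.
\item[(A4)] A heavy color is allowed at $\gamma\D/2$ or more slots.
\end{enumerate}
For (A4), note that at least $|Q|-(1-\gamma/3)\D-o(\D)\ge\gamma\D/4$ plain vertices have no neighbor in $S$ using that color, and that $t\ge2$.

A {\it filling} $\psi$ consists of a bijection from the slots of $Q$ to $C_Q$ for every cluster $Q$, such that each slot gets an allowed color. Fillings exist. By (A4) we can place the heavy colors greedily. By (A1) and (A3), the remaining slots and colors then form a balanced bipartite graph in which each vertex is adjacent to more than half of the other side. This graph has a perfect matching by Hall's theorem.

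A filling labels each vertex of a cluster with the colors of its $t$ slots. There are no conflicts inside a cluster, since two vertices share at most one color, and adjacent vertices share none. There are also no conflicts along edges between a cluster and $S$.

We record the other possible conflicts as {\it patterns}, which are sets of allowed pairs (slot, color). For $u\in Q$, $d\in[t]$, and $w\in N_d(u)\setminus Q$, the patterns of $(u,w)$ are the following.
\begin{itemize}
\item If $w\in S$ and $d\ge2$: all assignments of $d$ distinct colors of $\vp(w)$ to $d$ slots of $u$.
\item If $w$ lies in another cluster: all assignments of the same $d$ distinct colors to $d$ slots of $u$ and to $d$ slots of $w$.
\end{itemize}
It remains to find a filling that contains no pattern.

For an allowed pair $(\sigma,c)$, let $p(\sigma,c)=1/\D$ if $c$ is light in the cluster of $\sigma$, and $p(\sigma,c)=4/(\gamma\D)$ if it is heavy. The {\it weight} $p(\Pi)$ of a pattern $\Pi$ is the product of these numbers over its pairs. The {\it elements} of $\Pi$ are its slots, together with the pairs $(Q,c)$ such that $\Pi$ assigns $c$ to a slot of $Q$. A pattern has at most $4t$ elements.

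\begin{claim}\label{cl:switch}
Let $\Pi$ be a pattern, and let $\mathcal F$ be a family of patterns that share no element with $\Pi$. Among the fillings that contain no member of $\mathcal F$, a proportion of at most $p(\Pi)$ contain $\Pi$.
\end{claim}
\begin{proof}
Write $\Pi=\{(\sigma_1,c_1),\ldots,(\sigma_h,c_h)\}$. Let $\Omega_i$ be the set of fillings that contain the first $i$ of these pairs and no member of $\mathcal F$. It suffices to show that $|\Omega_i|\le p(\sigma_i,c_i)|\Omega_{i-1}|$ for each $i\in[h]$.

Let $\psi\in\Omega_i$. Choose a slot $\sigma\notin\{\sigma_1,\ldots,\sigma_i\}$ in the cluster of $\sigma_i$ such that $c_i$ is allowed at $\sigma$ and $\psi(\sigma)$ is allowed at $\sigma_i$. If $c_i$ is light, then by (A1) and (A3) there are at least $(t-4t\gamma-o(1))\D\ge\D$ choices. If $c_i$ is heavy, then the owner of $\sigma_i$ is plain, so by (A2) and (A4) there are at least $\gamma\D/4$ choices.

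Exchange the colors of $\sigma$ and $\sigma_i$. Each of the two new pairs involves an element of $\Pi$, so no member of $\mathcal F$ is created. Hence the new filling lies in $\Omega_{i-1}$. It determines $\sigma$, as the slot of this cluster with color $c_i$, and therefore it determines $\psi$. The inequality follows.
\end{proof}

\begin{claim}\label{cl:weight}
The patterns that have a given element have total weight at most $1/(16t)$.
\end{claim}
\begin{proof}
For a vertex $u$ in a cluster, let $p_u=4/(\gamma\D)$ if $u$ is plain, and $p_u=1/\D$ otherwise. Then $p(\sigma,c)\le p_u$ for every allowed pair at a slot of $u$. Since there are $O(\ep\D)$ heavy colors, every slot $\sigma$ satisfies $\sum_cp(\sigma,c)\le2t$.

Let $u\in Q$ and $w\in N_d(u)\setminus Q$. If $w\in S$, then the patterns of $(u,w)$ have total weight at most $(t^2p_u)^d$. If $w$ lies in another cluster, then there are at most $t^{2d}$ ways to choose and pair up the slots. Summing over the colors then gives total weight at most $(2t^3p_u)^d$.

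Consider first a slot. Each of its owners $u$ contributes at most
\[\sum_{d=1}^t|N_d(u)\setminus Q|\,(2t^3p_u)^d.\]
If $u$ is plain, this is $O(\sqrt\ep)$ by Lemma~\ref{lem:clusters}(iv). Otherwise $p_u=1/\D$ and $|N_d(u)\setminus Q|\le2\gamma\D^d$, so it is at most $4\gamma(2t^3)^t=1/(32t)$. There are at most two owners, so the claim holds for slots.

Now consider an element $(Q,c)$. Let $u\in Q$ and $w\in N_d(u)\setminus Q$. If $w$ lies in another cluster, then the patterns of $(u,w)$ that use $c$ have total weight $O(\D^{-d-1})$. By Lemma~\ref{lem:clusters}, there are $O(\ep\D^{d+1})$ such pairs $(u,w)$. If $w\in S$, then these patterns have total weight $O(\D^{-d})$, and they exist only if $d\ge2$ and $c\in\vp(w)$. By Lemma~\ref{lem:sparse}(ii), there are $o(\D^d)$ such pairs. So the total weight is $o(1)$.
\end{proof}

Choose a filling uniformly at random. For each pattern $\Pi$, consider the event that the filling contains $\Pi$, and let its subfamily $\Gamma$ correspond to the patterns that share an element with $\Pi$. By Claim~\ref{cl:weight}, these patterns have total weight at most $4t/(16t)=1/4$. By Claim~\ref{cl:switch}, the other hypothesis of Lemma~\ref{lem:lll} also holds. Hence some filling contains no pattern. Together with $\vp$, it is a $t$-tone $k$-coloring of $G$. This proves Theorem~\ref{thm:main}. \qed

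\section{Proofs of Corollaries~\ref{cor:conj} and~\ref{cor:line}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
In a graph with maximum degree $\D$, every copy of $K_{\D+1}$ is a component, and it needs exactly $t(\D+1)$ colors. If $\D\ge\D_t$, then by Theorem~\ref{thm:main} every other component needs fewer. This proves (i). If $\D<\D_t$, then $G$ has no $K_{\D_t+1}$, and Theorem~\ref{thm:main} gives $\tau_t(G)<t(\D_t+1)$. So (ii) holds with $C_t=t(\D_t+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
Let $\D'=2\D(G)-2$, so that $\D'\ge\D_t$. The line graph $L(G)$ has maximum degree at most $\D'$, and its cliques have size at most $\max\{\D(G),3\}\le\D'$. By Theorem~\ref{thm:main}, $\tau_t(L(G))\le t(\D'+1)-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} H.~Al Bazzal. $t$-tone edge coloring of graphs. arXiv:2605.24571, 2026.

\bibitem{AT} H.~Al Bazzal and O.~Togni. $t$-tone colorings of outerplanar and Halin graphs. arXiv:2603.18674, 2026.

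\bibitem{BBDF} D.~Bal, P.~Bennett, A.~Dudek, and A.~Frieze. The $t$-tone chromatic number of random graphs. {\it Graphs Combin.}, 30:1073--1086, 2014.

\bibitem{BP} A.~Bickle and B.~Phillips. $t$-tone colorings of graphs. {\it Util. Math.}, 106:85--102, 2018.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. A sharp concentration inequality with applications. {\it Random Structures Algorithms}, 16:277--292, 2000.

\bibitem{Brooks} R.~L. Brooks. On colouring the nodes of a network. {\it Proc. Cambridge Philos. Soc.}, 37:194--197, 1941.

\bibitem{CCKP} E.-K. Cho, I.~Choi, H.~Kwon, and B.~Park. Brooks-type theorems for relaxations of square colorings. arXiv:2302.06125, 2023.

\bibitem{CKK} D.~W. Cranston, J.~Kim, and W.~B. Kinnersley. New results in $t$-tone coloring of graphs. {\it Electron. J. Combin.}, 20(2):\#P17, 2013.

\bibitem{CL} D.~W. Cranston and H.~LaFayette. The $t$-tone chromatic number of classes of sparse graphs. {\it Australas. J. Combin.}, 86:458--476, 2023.

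\bibitem{ES} P.~Erd\H{o}s and J.~Spencer. Lopsided Lov\'asz local lemma and Latin transversals. {\it Discrete Appl. Math.}, 30:151--154, 1991.

\bibitem{HRS} F.~Havet, B.~Reed, and J.-S. Sereni. Griggs and Yeh's conjecture and $L(p,1)$-labelings. {\it SIAM J. Discrete Math.}, 26:145--168, 2012.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. {\it J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{MR} M.~Molloy and B.~Reed. {\it Graph Colouring and the Probabilistic Method}. Springer, 2002.

\bibitem{Reed} B.~Reed. $\omega$, $\Delta$, and $\chi$. {\it J. Graph Theory}, 27:177--212, 1998.

\end{thebibliography}

\end{document}
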